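# Sharp separation thresholds for adaptive confidence intervals for the tail coefficient in second order Pareto models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A confidence interval for the tail coefficient of a second order Pareto distribution can adapt to the second order parameter only if a separation zone is removed from the model. Carpentier and Kim (2014) determined the size of this zone up to a logarithmic factor, and conjectured that some power of $\log n$ is necessary. For two values of the second order parameter, we prove that the whole factor $\log n$ is necessary, and we find the exact constant and the limiting minimax error probabilities. For a continuum of values, we reduce their separation and prove matching lower bounds. Two regimes appear, and we find the exact threshold in each.

## 1. Introduction

Let $X_1,\dots,X_n$ be i.i.d. from a distribution $F$ whose tail satisfies
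$$|1-F(x)-Cx^{-\tau}|\le C'x^{-\tau(1+\beta)}.\tag{1}$$
When the second order parameter $\beta$ is known, the optimal rate for estimating the tail coefficient $\tau$ is $r_n(\beta)=n^{-\beta/(2\beta+1)}$ (Hall and Welsh, 1984; Drees, 2001). When $\beta$ is unknown, it is $(\log\log n/n)^{\beta/(2\beta+1)}$ (Carpentier and Kim, 2015; see also Boucheron and Thomas, 2015).

Confidence statements are harder. As in function estimation (Low, 1997), an interval that is valid on a whole class cannot shrink faster on a smoother subclass. Sasaki and Wang (2024) obtain uniform coverage from a known bound on the bias. Zhou (2026) uses no such bound and obtains pointwise guarantees.

The closest work is Carpentier and Kim (2014), hereafter CK. Following Hoffmann and Nickl (2011), they remove the distributions that lie within a distance $\rho_n$ of a smoother class. For two values $\beta_0>\beta_1$, they show that a separation of order $r_n(\beta_1)\log n$ suffices and that one of order $r_n(\beta_1)$ is needed. They leave the gap as an open problem. For a continuum of values, they use a separation of order $r_n(\beta)\log n\,(\log\log n)^{3/2}$. We know of no later improvement of these bounds.

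In this paper we determine the thresholds. For two values, the threshold is an explicit constant times $r_n(\beta_1)\log n$, which proves the conjecture of CK. For a continuum, the answer depends on the ranges of the constants in (1). In one regime, adaptation is possible if and only if the separation is at least of order $r_n(\beta)\log n$. In the other, the factor $\log n$ disappears, and the threshold is $\lambda^*(\beta)(\log\log n/n)^{\beta/(2\beta+1)}$ for a function $\lambda^*$ that we identify.

Several of our tools are adapted from earlier work. The pairing of a linear statistic with a hardest subproblem is due to Donoho (1994), and was applied to tail estimation by Drees (2001). Exact testing constants were obtained from extremal problems by Lepski and Tsybakov (2000) and by Dümbgen and Spokoiny (2001), whose truncation of likelihood ratios we also use. Alternatives at many scales are used as in Carpentier and Kim (2015). One of our acceptance regions is modelled on the limit set of Strassen (1964).

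## 2. Setting

The constant $C'>0$ is known. The parameter $\theta=(\tau,C)$ is unknown and lies in $\Theta=[\tau_-,\tau_+]\times[C_-,C_+]$, where $0<\tau_-<\tau_+$ and $0<C_-<C_+$. Write $\bar F=1-F$. For $x\ge1$, define the envelopes
$$U_{\theta,\beta}(x)=Cx^{-\tau}+C'x^{-\tau(1+\beta)},\qquad L_{\theta,\beta}(x)=\min\{1,\;Cx^{-\tau}-C'x^{-\tau(1+\beta)}\}.$$
For $\beta=\infty$, the terms in $C'$ are dropped and $r_n(\infty)=n^{-1/2}$. Let $\mathcal S(\theta,\beta)$ be the set of distributions on $\mathbb R^+$ with $L_{\theta,\beta}\le\bar F\le U_{\theta,\beta}$ on $[1,\infty)$, and let $\mathcal S(\beta)=\bigcup_{\theta\in\Theta}\mathcal S(\theta,\beta)$. With $\|F-G\|_{\infty,\tau}=\sup_{x\ge1}x^\tau|F(x)-G(x)|$, the separated class is
$$\tilde{\mathcal S}(\beta,\beta',\rho)=\bigcup_{\theta\in\Theta}\big\{F\in\mathcal S(\theta,\beta):\ \|F-\mathcal S(\theta,\beta')\|_{\infty,\tau}\ge\rho\big\}.$$

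*Remark.* CK impose (1) wherever $F(x)>0$. Their argument needs nested classes, and hence $x\ge1$. Read literally, their definition also admits the law of $\max(X,x_0)$, with $X$ Pareto and $x_0$ arbitrarily large, from which $\tau$ cannot be estimated. The envelope formulation excludes this. It agrees with theirs for distributions on $[1,\infty)$ with no atom at the left endpoint of the support. All our lower bounds also hold under the literal definition, since the distributions we construct satisfy it and their separation is witnessed at points where $F$ is bounded away from zero.

The following definitions are those of CK.

**Definition 2.1.** A test $\Psi_n$ of $H_0$ against $H_1$ is *$\alpha$-uniformly consistent* if $\sup_{H_0}\mathbb E_F\Psi_n+\sup_{H_1}\mathbb E_F(1-\Psi_n)\le\alpha$ for all large $n$. The two suprema are its type I and type II errors.

**Definition 2.2.** An interval $I_n$ is *$\alpha$-adaptive and uniform* on a model $\mathcal P_n$ over a set $\mathcal I$ if there is $M$ such that, for all large $n$,
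$$\inf_{F\in\mathcal P_n}\mathbb P_F(\tau\in I_n)\ge1-\alpha,\qquad \sup_{\beta\in\mathcal I}\ \sup_{F\in\mathcal P_n\cap\mathcal S(\beta)}\mathbb P_F\big(|I_n|>Mr_n(\beta)\big)\le\alpha.$$

## 3. Main results

### 3.1. The testing problem over two points $\beta_0,\beta_1$

Let $0<\beta_1<\beta_0\le\infty$, and consider
$$H_0:F\in\mathcal S(\beta_0)\qquad\text{vs.}\qquad H_1:F\in\tilde{\mathcal S}(\beta_1,\beta_0,\rho_n).$$
The threshold involves the constant
$$J(\beta)=\min\Big\{\int_0^\infty g'(v)^2dv:\ |g(v)-\log v|\le v^{-\beta}\text{ for all }v>0\Big\},$$
where $g$ is locally absolutely continuous. Lemma 5.4 gives the minimizer explicitly; for instance $J(1)\approx0.272$. For $d>0$, put
$$\rho_n^*(d)=\frac{\log n}{2\beta_1+1}\left(\frac{d^2\,C_+\,(C')^{1/\beta_1}}{J(\beta_1)\,n}\right)^{\beta_1/(2\beta_1+1)}.$$
With $Z$ standard normal, let $a(q)=\mathbb P(|Z|>q)$ and $\pi(q,d)=\mathbb P(|Z+d|\le q)$.

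**Theorem 3.1.** *Let $\rho_n\sim\rho_n^*(d)$ and $q>0$.*

**A.** *There are tests with type I error at most $a(q)+o(1)$ and type II error at most $\pi(q,d)+o(1)$.*

**B.** *Tests with type I error at most $a(q)+o(1)$ have type II error at least $\pi(q,d)-o(1)$.*

*Moreover, the smallest sum of the two errors converges to $\min_q\{a(q)+\pi(q,d)\}$.*

This limit tends to $1$ as $d\to0$. Hence, if $\rho_n=o(r_n(\beta_1)\log n)$, no $\alpha$-uniformly consistent test exists for any $\alpha<1$.

### 3.2. Uniform and adaptive confidence intervals over two points

For $\alpha\in(0,1/2)$, define $q_\alpha$ and $d_\alpha>0$ by $a(q_\alpha)=\alpha$ and $\pi(q_\alpha,d_\alpha)=\alpha$.

**Theorem 3.2.** *Let $\alpha\in(0,1/2)$, $\rho_n\sim\rho_n^*(d)$ and $\mathcal P_n=\mathcal S(\beta_0)\cup\tilde{\mathcal S}(\beta_1,\beta_0,\rho_n)$.*

**A.** *If $d>d_\alpha$, an $\alpha$-adaptive and uniform interval on $\mathcal P_n$ over $\{\beta_0,\beta_1\}$ exists.*

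**B.** *If $d<d_\alpha$, no such interval exists.*

### 3.3. Uniform and adaptive confidence intervals over a continuum $[b,B]$

Fix $0<b<B<\infty$ and $\xi>0$. As in CK, let $M_n=\lfloor\log n/\xi\rfloor$ and $\Delta=(B-b)/M_n$. The symbols $\beta_i=B-i\Delta$, $0\le i\le M_n$, now denote grid points. The model is
$$\mathcal P_n=\mathcal S(B)\cup\bigcup_{i=2}^{M_n}\tilde{\mathcal S}\big(\beta_i,\beta_{i-2},\rho_n(\beta_i)\big).\tag{2}$$
The envelopes for different $\beta$ meet at $x=1$. The threshold depends on whether a survival function can follow an envelope near that point. The two regimes are:

- **(P)** Some $C\in[C_-,C_+]$ satisfies $C+C'<1$ or $(1+b)C'<C<1+C'$.
- **(N)** Every $C\in[C_-,C_+]$ satisfies $C+C'>1$, and also $C<(1+b)C'$ or $C>1+C'$.

Given the other constants, one of these holds for all but at most four values of $C'$. Condition (N) holds for all large $C'$.

**Theorem 3.3.** *Let $\alpha\in(0,1/2)$ and $\rho_n(\beta)=\lambda_nr_n(\beta)$.*

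**A.** *If $\liminf\lambda_n/\log n>0$, an $\alpha$-adaptive and uniform interval on the model (2) over $[b,B]$ exists.*

**B.** *Under (P), if such an interval exists, then $\liminf\lambda_n/\log n>0$.*

Part A removes the factor $(\log\log n)^{3/2}$ of CK and allows any positive constant. It also gives the exact width required by Definition 2.2. The interval built in their proof is wider by a factor of order $\sqrt{\log\log n}$.

For the second regime, let $\vartheta(\beta)=\exp\{-2\xi(B-b)/(2\beta+1)\}$ and
$$\lambda^*(\beta)=\sup\big\{|f(v^*)|-\vartheta(\beta)C'(v^*)^{-\beta}\big\}.$$
The supremum is over $v^*>0$, $\delta\in\mathbb R$ and locally absolutely continuous $f$ such that
$$|f(v)|\le C'v^{-\beta}\ \text{ for all }v>0,\qquad\int_0^\infty\big(f'(v)+\delta/v\big)^2dv\le2C_+.\tag{3}$$
A small bump far to the right shows that $\lambda^*>0$. The constraints force $\delta=O(1)$ and $|f(v)|=O(1+|\log v|)$ on $(0,1]$, so $\lambda^*$ is bounded on $[b,B]$.

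**Theorem 3.4.** *Let $\alpha\in(0,1/2)$ and $\rho_n(\beta)=\lambda(\beta)(\log\log n/n)^{\beta/(2\beta+1)}$, with $\lambda$ continuous and positive on $[b,B]$.*

**A.** *Under (N), if $\lambda>\lambda^*$ on $[b,B]$, an $\alpha$-adaptive and uniform interval on the model (2) over $[b,B]$ exists.*

**B.** *If $\lambda(\beta)<\lambda^*(\beta)$ for some $\beta\in[b,B)$, no such interval exists.*

## 4. Discussion

### 4.1. The origin of the logarithm

Change the slope of $\log\bar F$ by a small multiple of $r_n(\beta_1)$ beyond the point $x^\tau=n^{1/(2\beta_1+1)}$. The sample cannot detect this. However, the new Pareto asymptote, extended back to moderate $x$, has moved by order $r_n(\beta_1)\log n$. Separation is measured from the class built around this new asymptote, so the new distribution is separated by that amount. The composite hypotheses anticipated by CK are not needed: our proof uses one null distribution and two alternatives.

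Both $\tau$ and $C$ must be unknown for this to happen. If either is known, the function $\ell$ in the proof of Lemma 5.3 is constant or vanishes at $x=1$. The logarithmic term in that lemma then disappears, and a separation of order $r_n(\beta_1)$ suffices.

### 4.2. Scope of the results

We do not treat equality in Theorems 3.2 and 3.4. For the exceptional values of $C'$, we have only the bounds of Theorems 3.3A and 3.4B. The results are asymptotic, $C'$ is known as in CK, and the procedures have not been tuned for finite samples.

## 5. Technical proofs

The letters $K,c$ denote positive constants that do not depend on $n$, $F$ or the grid indices. All $o(\cdot)$ and $O(\cdot)$ terms are uniform in the same sense, and $n$ is large. In the two-point problem we set $b=\beta_1$, and $B=\beta_0$ if $\beta_0<\infty$, $B=\beta_1+1$ otherwise. Estimates chosen from a data-dependent subset of $\Theta$ are universally measurable selections, which exist by the Jankov–von Neumann theorem.

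### 5.1. Preliminary lemmas

Let $F_n$ be the empirical distribution function. Define the excess over the envelopes and its empirical counterparts by
$$D_{\theta,\beta}(F,x)=x^\tau\max\{\bar F(x)-U_{\theta,\beta}(x),\ L_{\theta,\beta}(x)-\bar F(x),\ 0\},$$
$$V_{\theta,\beta}(T)=\sup_{1\le x^\tau\le T}D_{\theta,\beta}(F_n,x),\qquad N(T)=\sup_{1\le x^\tau\le T}x^\tau|\bar F_n(x)-\bar F(x)|.$$
If $F\in\mathcal S(\theta,\beta)$, then $V_{\theta,\beta}(T)\le N(T)$.

**Lemma 5.1.** $\|F-\mathcal S(\theta,\beta)\|_{\infty,\tau}=\sup_{x\ge1}D_{\theta,\beta}(F,x)$.

*Proof.* The inequality $\ge$ is clear. Dropping subscripts, let $L^*(x)=\sup_{y\ge x}L(y)$, so that $L\le L^*\le U$. Then $\bar G=\min\{U,\max(\bar F,L^*)\}$ defines a member of $\mathcal S(\theta,\beta)$. By monotonicity, $x^\tau(L^*(x)-\bar F(x))\le\sup_{y\ge x}y^\tau(L(y)-\bar F(y))_+$. This gives $\le$. ∎

We may write $\bar F_n=\Gamma_n(\bar F)$, where $\Gamma_n(t)$ is the proportion of $n$ independent uniform variables that are below $t$. We use two standard bounds:
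$$\mathbb P\Big(\sup_{t\ge p}|\Gamma_n(t)/t-1|>y\Big)\le2e^{-npy^2/3},\qquad 0<y,p\le1,\tag{4}$$
$$\mathbb P\Big(\sup_{0\le t\le p}|\Gamma_n(s+t)-\Gamma_n(s)-t|>y\Big)\le2e^{-ny^2/(12p)},\qquad 0<y\le p\le\tfrac12,\ s+p\le1.\tag{5}$$
They follow from the binomial Chernoff bound and Doob's inequality, applied to the reverse martingale $\Gamma_n(t)/t$ and the martingale $(\Gamma_n(t)-t)/(1-t)$ (Shorack and Wellner, 1986).

**Lemma 5.2.** *For $F\in\mathcal S(b)$, $T\ge1$ and $0<y\le1$, we have $\mathbb P_F(N(T)>y)\le2e^{-cny^2/T}$.*

*Proof.* The envelopes give $c\le x^\tau\bar F(x)\le K$ for $x$ above a constant. By monotonicity this holds for all $x\ge1$. Apply (4) with $p=c/T$. ∎

The next lemma is deterministic.

**Lemma 5.3.** *Let $\beta\in[b,B]$, $\beta'\in[\beta,B]\cup\{\infty\}$, $T=\epsilon^{-1/\beta}$ and $1\le\Lambda\le\log(1/\epsilon)$, with $\epsilon$ small. Suppose that $F\in\mathcal S(\theta,\beta)$, that $N(T)\le\Lambda\epsilon$, and that $V_{\tilde\theta,\beta'}(T)\le\Lambda\epsilon$ for some $\tilde\theta=(\tilde\tau,\tilde C)\in\Theta$. Put*
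$$\mathcal E(x)=C|1-\tilde\tau/\tau|\log_+(T/x^\tau)+K\Lambda\epsilon.$$
*Then, with $K$ independent of $\Lambda$:*

*(a) $|\tilde\tau-\tau|\le K\Lambda\epsilon$ and $|\tilde C-C|\le K\Lambda\epsilon\log T$.*

*(b) $D_{\theta,\beta'}(F,x)\le\mathcal E(x)$ for all $x\ge1$.*

*(c) $|x^\tau\bar F(x)-C|\le C'x^{-\tau\beta'}+\mathcal E(x)$, unless both $L_{\tilde\theta,\beta'}(x)=1$ and $x^\tau\bar F(x)<C$.*

*Proof.* Let $x_2=T^{1/\max(\tau,\tilde\tau)}$ and $x_1=x_2/e$. At both points,
$$\bar F_n(x)=Cx^{-\tau}\{1+O(x^{-\tau\beta}+\Lambda\epsilon)\}=\tilde Cx^{-\tilde\tau}\{1+O(x^{-\tilde\tau\beta}+\Lambda\epsilon)\}.\tag{6}$$
The function $\ell(x)=\log(\tilde Cx^{\tau-\tilde\tau}/C)$ is affine in $\log x$, and $\ell(x_1)-\ell(x_2)=\tilde\tau-\tau$. So (6) first gives $|\tilde\tau-\tau|=O(\epsilon^{\tau_-/\tau_+})=o(1/\log T)$. Therefore $x^\tau\asymp x^{\tilde\tau}\asymp T$ at both points, and (6) now gives $\ell=O(\Lambda\epsilon)$ there. This proves (a), and also
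$$|\ell(x)|\le|1-\tilde\tau/\tau|\log(T/x^\tau)+K\Lambda\epsilon\qquad(1\le x^\tau\le T).$$

If $x^\tau>T/2$, then (b) and (c) follow from $|x^\tau\bar F(x)-C|\le C'x^{-\tau\beta}\le K\epsilon$.

If $x^\tau\le T/2$, then $x^{\tilde\tau}\le T$, and $\bar F(x)$ is within $3\Lambda\epsilon x^{-\tau}$ of $[L_{\tilde\theta,\beta'}(x),U_{\tilde\theta,\beta'}(x)]$. Moreover,
$$x^\tau|\tilde Cx^{-\tilde\tau}-Cx^{-\tau}|\le C(|\ell|+\ell^2),\qquad x^\tau\big|x^{-\tilde\tau(1+\beta')}-x^{-\tau(1+\beta')}\big|\le K\Lambda\epsilon\,x^{-\tau b}\log x.$$
Here $\ell^2\le\epsilon$ and $x^{-\tau b}\log x$ is bounded. This gives (c). It also gives (b), because $t\mapsto\min(1,t)$ is $1$-Lipschitz. ∎

**Lemma 5.4.** *Let $g_\pm(v)=\log v\pm v^{-\beta}$ and $v_0=\beta^{1/\beta}$. There is a line tangent to $g_+$ at some $v_1>v_0$ and to $g_-$ at some $v_2>v_1$ such that the minimum $J(\beta)$ is attained by the following function $g_*$. It equals $g_+(v_0)$ on $(0,v_0]$, $g_+$ on $[v_0,v_1]$, the line on $[v_1,v_2]$, and $g_-$ on $[v_2,\infty)$.*

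*For $R>v_2$, let $\psi=g_*'\mathbf 1_{(0,R)}$, $\mu=-d\psi$ and $J_R=\int\psi^2$. Then $\mu$ is a signed measure on $[v_0,R]$ of total mass zero, and*
$$\int\log v\,d\mu-\int v^{-\beta}d|\mu|=J_R=\iint\min(v,v')\,d\mu(v)\,d\mu(v').\tag{7}$$

*Proof.* The function $g_-$ is increasing and concave. The function $g_+$ has its minimum at $v_0$. It is convex up to $\bar v=(\beta(\beta+1))^{1/\beta}$ and concave afterwards.

For $y\in(v_0,\bar v]$, subtract $g_-$ from the tangent to $g_+$ at $y$. The minimum of this difference is continuous in $y$. It is attained to the right of $y$, since $g_-'>g_+'$. It is positive for $y=\bar v$ and tends to $-\infty$ as $y\downarrow v_0$. So it vanishes at some $y=v_1$, which gives the line.

On $[v_1,v_2]$, $g_+$ minus the line is first convex and then concave. It has a double zero at $v_1$ and is positive at $v_2$, so it is nonnegative. Thus $g_-\le g_*\le g_+$.

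We have $\mu((v,\infty))=\psi(v)$, which gives the second identity in (7). It also gives $\int g\,d\mu=\int g'\psi$ for absolutely continuous $g$. The negative part of $\mu$ lives where $g_*=g_+$, and the positive part where $g_*=g_-$. Taking $g=g_*$ gives the first identity.

Finally, every $g$ between $g_-$ and $g_+$ satisfies $\int g'\psi=\int g\,d\mu\ge J_R$. Hence $\int g'^2\ge J_R$ by the Cauchy–Schwarz inequality. Let $R\to\infty$. ∎

All lower bounds use one construction. Call $g(v)=\delta\log v+f(v)$ a *profile* if it is Lipschitz on $(0,\infty)$ and, for some $R$, $g$ equals a constant $g(0)$ on $(0,1/R]$ and $f=0$ on $[R,\infty)$. Write $\|g'\|^2=\int_0^\infty g'^2$.

Let $\theta_0=(\tau_0,C_0)$ be interior to $\Theta$, and put $u=x^{\tau_0}$. Let $F_0$ be a distribution on $[1,\infty)$ with $\bar F_0(x)=C_0/u$ for $u\ge u_1$, where $u_1$ is fixed. Given a profile $g$, a scale $T$ and an amplitude $\epsilon$, set $v=u/T$ and
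$$\bar F(x)=\bar F_0(x)\exp\{\epsilon(g(v)-g(0))\}.\tag{8}$$

**Lemma 5.5.** *Assume that $n^c\le T\le n$, $|\epsilon|\le n^{-c}$ and $n\epsilon^2/T=O(\log n)$. Then (8) defines a distribution with parameter $\theta\in\Theta$ given by*
$$\tau=\tau_0(1-\delta\epsilon),\qquad C=C_0e^{-\epsilon(\delta\log T+g(0))}.$$

*(a) For $u\le u_1$, we have $x^\tau=u+O(\epsilon)$ and*
$$x^\tau\bar F(x)-C=u\bar F_0(x)-C_0+C_0\delta\epsilon\log T+O(\epsilon).$$

*(b) For $u\ge u_1$, we have $x^\tau\bar F(x)-C=(1+o(1))C_0\epsilon f(v)$. Also $x^\tau\sim u$ for $v\le R$. In particular, $\bar F$ lies between the $(\theta,\beta)$-envelopes on $u\ge u_1$ if, for a fixed $\eta>0$,*
$$C_0|\epsilon f(v)|\le(1-\eta)C'(Tv)^{-\beta}\quad\text{for all }v.\tag{9}$$

*(c) Let $\varphi=dF/dF_0$, $\mathcal L=\prod_k\varphi(X_k)$ and $Q=n\epsilon^2C_0\|g'\|^2/T$. Then $\log\mathcal L$ has mean $-Q/2+o(1)$ under $F_0$. Under $F$, it has mean $Q/2+o(1)$ and variance $O(Q)$. If $Q\to d^2>0$, then under $F_0$ the log-likelihood ratios for the amplitudes $\pm\epsilon$ converge jointly in law to $\pm dZ-d^2/2$.*

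*Proof.* Direct substitution gives $x^\tau\bar F(x)=(C/C_0)\,u\bar F_0(x)\,e^{\epsilon f(v)}$. Since $f(v)=O(\log n)$ for $u\ge1$, and $F=F_0$ for $v\le1/R$, (a) and (b) follow.

Let $h=g-g(0)$. Differentiating (8) gives $\varphi=e^{\epsilon h}(1-\epsilon vg')$, which is positive because $vg'$ is bounded. We have $\varphi=1$ for $v<1/R$. For $v\ge1/R$, with $\sigma=h-vg'$,
$$\log\varphi=\epsilon\sigma-\tfrac12\epsilon^2(vg')^2+O(|\epsilon|^3),\qquad\varphi-1=\epsilon\sigma+O\big(\epsilon^2(1+v)^{1/4}\big).$$
Under $F_0$, the variable $v$ has density $C_0/(Tv^2)$ on this range. Note that $\sigma/v^2=-(h/v)'$ and $\sigma^2/v^2=g'^2-(h^2/v)'$. Hence
$$\mathbb E_0\sigma=0,\qquad\mathbb E_0\sigma^2=\mathbb E_0(vg')^2=C_0\|g'\|^2/T.$$
The third order terms contribute $O(n|\epsilon|^3/T)=o(1)$. This gives the stated moments. Lyapunov's theorem, applied to $\epsilon\sum_k\sigma(X_k)$, gives the limit law. ∎

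### 5.2. Proof of the upper bound in Theorem 3.1

Write $\beta=\beta_1$, $r=r_n(\beta)$ and $T_n(\beta)=n^{1/(2\beta+1)}$. Define $\kappa$ by
$$d^2=J(\beta)\,\kappa^{2+1/\beta}\big/\big(C_+(C')^{1/\beta}\big),$$
so that $\rho_n\sim\kappa r\log T_n(\beta)$.

**Step 1. A pilot estimate.** Set aside $\lfloor n/\sqrt{\log n}\rfloor$ observations. Let $\Lambda=\sqrt{\log n}$ and fix $\gamma\in(\beta,B)$. From these observations, choose $\hat\theta=(\hat\tau,\hat C)\in\Theta$ such that
$$V_{\hat\theta,\beta_0}(T_n(\beta))\le\Lambda r_n(\beta),\qquad V_{\hat\theta,\beta_0}(T_n(\gamma))\le\Lambda r_n(\gamma).$$
If there is no such $\hat\theta$, reject $H_0$.

By Lemma 5.2, $N$ satisfies both bounds with probability $1-o(1)$. We work on this event. Put $\delta=1-\tau/\hat\tau$. Under $H_0$ the true parameter qualifies, and Lemma 5.3(a), applied at $\gamma$, gives $\delta=o(r)$. Under $H_1$, if $\hat\theta$ exists, Lemmas 5.1 and 5.3 give
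$$|\delta|\le K\Lambda r,\qquad C|\delta|\ge(\kappa-o(1))r.$$
In both cases $\hat C=C+o(1)$.

**Step 2. A linear statistic.** Let $T=(C'/\kappa)^{1/\beta}T_n(\beta)$, so that $C'T^{-\beta}=\kappa r$. Take $\mu$ from Lemma 5.4, with $R$ fixed. From the remaining observations, compute
$$S_n=\int Tv\,\bar F_n\big((Tv)^{1/\hat\tau}\big)\,d\mu(v).$$
Reject $H_0$ if $|S_n|>q(\hat CJ_RT/n)^{1/2}$.

We condition on the pilot sample. At $x^{\hat\tau}=Tv$ we have
$$x^{\hat\tau}\bar F(x)=(Tv)^\delta(C+e(v)),$$
where $e=o(r)$ under $H_0$ and $|e(v)|\le(1+o(1))\kappa rv^{-\beta}$ under $H_1$. Since $T^\delta=1+o(1)$ and $\mu$ has mass zero,
$$\mathbb ES_n=C\delta\int\log v\,d\mu+\int e\,d\mu+o(r).$$
This is $o(r)$ under $H_0$. Under $H_1$, (7) gives $|\mathbb ES_n|\ge\kappa rJ_R-o(r)$.

The second identity in (7) gives $\operatorname{Var}S_n\sim CJ_RT/n$, which is of order $r^2$. The statistic is an average of i.i.d. terms of size $O(T)$ and variance of order $T$. So the Berry–Esseen error is $O(\sqrt{T/n})=o(1)$.

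The type I error is therefore $a(q)+o(1)$. Under $H_1$, the squared standardized mean is at least
$$J_R\,\kappa^{2+1/\beta}\big/\big(C(C')^{1/\beta}\big)-o(1)\ \ge\ d^2J_R/J(\beta)-o(1).$$
Letting $R$ tend to infinity slowly with $n$ proves part A. ∎

### 5.3. Proof of the lower bound in Theorem 3.1

We keep $\beta$, $r$ and $\kappa$ from Section 5.2.

**Step 1. The null distribution.** Fix an interior point $\theta_0$. Let $\chi$ be a Lipschitz function supported in $[1,2]$, with $|\chi|\le1$, that takes both values $\pm1$. For a large constant $u_0$, put
$$\bar F_0(x)=\min\big\{1,\ C_0u^{-1}+C'u^{-1-\beta_0}\chi(u/u_0)\big\},\qquad u=x^{\tau_0}\ge1.$$
The term in $\chi$ is absent if $\beta_0=\infty$. For large $u_0$ this function is nonincreasing, so $F_0\in\mathcal S(\theta_0,\beta_0)$. It touches each of its two envelopes at a fixed point.

**Step 2. The alternatives.** Take the profile $g=\log v+f$, where
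$$f(v)=(g_*(v)-\log v)\min\{1,(2-2v/R)_+\}.$$
Then $|f|\le v^{-\beta}$, and $\|g'\|^2\to J(\beta)$ as $R\to\infty$. Fix $\kappa''>\kappa'>\kappa$, and define $T$ by $C'T^{-\beta}=\kappa''r$. Let $\epsilon$ be any sequence with $\epsilon\sim\kappa'r/C_0$, and let $F_\pm$ be given by (8) with amplitudes $\pm\epsilon$.

Condition (9) holds because $\kappa'<\kappa''$. On $u\le u_1=2u_0$, the function $\bar F_0$ stays a fixed distance inside the $(\theta_0,\beta)$-envelopes, except where it equals $1$. There the lower inequality is trivial. By Lemma 5.5(a), $F_\pm\in\mathcal S(\beta)$.

Now apply Lemma 5.5(a) where $\bar F_0$ touches its upper envelope (for $F_+$) or its lower envelope (for $F_-$). Each of $\bar F_\pm$ leaves its own $\beta_0$-envelopes with excess
$$C_0\epsilon\log T+O(\epsilon)\sim\kappa'r\log T_n(\beta).$$
As $\kappa'>\kappa$, both $F_\pm$ belong to $H_1$.

**Step 3. The error probabilities.** Here
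$$Q\to d'^2:=\kappa'^2(\kappa''/C')^{1/\beta}\|g'\|^2/C_0.$$
Let $k=e^{-d'^2/2}\cosh(d'q)$. By Lemma 5.5(c), every test satisfies
$$
\begin{aligned}
k\,\mathbb E_0\Psi_n+\tfrac12\sum_\pm\mathbb E_\pm(1-\Psi_n)&\ge\mathbb E_0\min\{k,\tfrac12(\mathcal L_++\mathcal L_-)\}\\
&\to\mathbb E\min\{k,e^{-d'^2/2}\cosh(d'Z)\}=k\,a(q)+\pi(q,d').
\end{aligned}\tag{10}
$$
We can make $d'$ arbitrarily close to $d$ by taking $\kappa',\kappa''$ near $\kappa$, $C_0$ near $C_+$ and $R$ large. This proves part B. Choosing $q$ so that $k=1$ bounds the sum of the errors from below, and part A bounds it from above. ∎

### 5.4. Proof of Theorem 3.2

**Proof of [A.]** By Theorem 3.1 and continuity, for some $\eta\in(0,\alpha)$ there is a test $\Psi_n$ whose two errors are at most $\alpha-\eta$.

For $j=0,1$ and large $M$, there is an estimator $\hat\tau_j$ with
$$\mathbb P_F\big(|\hat\tau_j-\tau|>Mr_n(\beta_j)\big)\le\eta/2\quad\text{on }\mathcal S(\beta_j).$$
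For finite $\beta_j$, take any $\tilde\theta$ with $V_{\tilde\theta,\beta_j}(T_n(\beta_j))\le\Lambda r_n(\beta_j)$, where $\Lambda$ is a large constant, and use Lemmas 5.2 and 5.3(a). For $\beta_0=\infty$, take $\log\{\bar F_n(x_1)/\bar F_n(ex_1)\}$ with $x_1$ a large constant.

Report the interval $\hat\tau_j\pm Mr_n(\beta_j)$ with $j=\Psi_n$. It fails to cover $\tau$ with probability at most $\eta$ under $H_0$, and at most $\alpha$ under $H_1$. Under $H_0$ it is the short interval with probability at least $1-\alpha$.

**Proof of [B.]** Use Section 5.3 with $d'<d_\alpha$. Let $m=\lfloor\sqrt{\log n}\rfloor$, and take the amplitudes $\pm\epsilon_l$, where
$$\epsilon_l=(\kappa'r/C_0)(1+l/\log n),\qquad1\le l\le m.$$
The $2m$ tail coefficients $\tau_{\pm l}$ are at least $cr/\log n$ apart. This exceeds $w=Mr_n(\beta_0)$ for any fixed $M$.

Suppose that $I_n$ satisfies Definition 2.2. Let $\Psi^{(l)}$ reject if $|I_n|>w$ or if $I_n$ contains $\tau_l$ or $\tau_{-l}$. By coverage, $\Psi^{(l)}$ accepts with probability at most $\alpha$ under each of its two alternatives.

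An interval of length at most $w$ contains at most one of the coefficients. Hence $\sum_l\mathbb E_0\Psi^{(l)}\le m\alpha+1$, and some $l=l(n)$ has $\mathbb E_0\Psi^{(l)}\le\alpha+o(1)$. Now (10) with $q=q_\alpha$ gives $\pi(q_\alpha,d')\le\alpha$. This contradicts $d'<d_\alpha$. ∎

### 5.5. Proof of the upper bounds in Theorems 3.3 and 3.4

Put $z=\log\log n$, $y_k=\log(e+k)$ and
$$\epsilon_l(y)=(y/n)^{\beta_l/(2\beta_l+1)},\qquad T_l(y)=(n/y)^{1/(2\beta_l+1)}.$$
Thus $\epsilon_l(y)=T_l(y)^{-\beta_l}$ and $n\epsilon_l(y)^2=yT_l(y)$. Also $y_k\le2z$ for $k\le M_n$. The next lemma is needed only for Theorem 3.4.

**Lemma 5.6.** *Fix $R>1$, and let $F\in\mathcal S(b)$, $T=T_l(z)$ and $\epsilon=\epsilon_l(z)$. Define $W(v)=x^\tau(\bar F_n-\bar F)(x)/\epsilon$ at $x^\tau=Tv$. With probability $1-o(1/\log n)$, there is a function $h$ on $[1/R,R]$ with $\int h'^2\le2C_++1/R$ and $|W-h|\le1/(2R)$.*

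*Proof.* Constants here may depend on $R$. Let $h$ interpolate $W$ linearly on an equally spaced grid of small fixed mesh $w$. Then $\int h'^2=|\zeta|^2$, where $\zeta$ is the vector of increments of $W$ divided by $\sqrt w$.

We have $\operatorname{Cov}(W(v),W(v'))=(C\min(v,v')+o(1))/z$. So, for a unit vector $e$, $\langle e,\zeta\rangle$ is a sum of centred i.i.d. terms of size $O(\epsilon/z)$, with total variance $(C+o(1))/z$. Bernstein's inequality gives
$$\mathbb P(\langle e,\zeta\rangle>t)\le\exp\{-(1+o(1))zt^2/(2C)\}.$$
A fine finite net of unit vectors then yields
$$\mathbb P(|\zeta|^2>2C_++1/R)\le Ke^{-(1+c)z}=o(1/\log n).$$

It remains to bound the oscillation of $W$. By Lemma 5.2, $\sup|W|\le K$ outside an event of probability $2e^{-2z}$, with $K$ independent of $w$. Each grid cell has $F$-mass at most $Kw/T$. By (5), $W(v)/v$ differs from its value at the right end of the cell by at most $1/(8R^2)$, outside an event of probability $2e^{-cz/w}$.

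For small $w$, these exceptional events have total probability $O(e^{-2z})$. Outside them, $W$ stays within $1/(4R)$ of its value at the right end of each cell. Hence $|W-h|\le1/(2R)$. ∎

**Step 1. The interval.** Fix a large constant $\Lambda$. Say that $\tilde\theta\in\Theta$ is *accepted at $j$* if
$$V_{\tilde\theta,\beta_j}\big(T_l(y_{l-j})\big)\le\Lambda\,\epsilon_l(y_{l-j})\qquad\text{for all }j\le l\le M_n.\tag{11}$$
For Theorem 3.4 we add a second requirement, with $R$ chosen in Step 4. For each $l$ with $j+z\le l\le M_n$, there must be a function $h$ with $\int_{1/R}^Rh'^2\le2C_++1/R$ and
$$\big|x^{\tilde\tau}\bar F_n(x)/\epsilon_l(z)-h(v)\big|\le1/R\qquad\text{for }v=x^{\tilde\tau}/T_l(z)\in[1/R,R].\tag{12}$$
Let $\hat\jmath$ be the smallest index at which some parameter is accepted, and let $\hat\theta$ be such a parameter. Set
$$I_n=\big[\hat\tau-Mr_n(\beta_{\hat\jmath}),\ \hat\tau+Mr_n(\beta_{\hat\jmath})\big].$$
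If nothing is accepted, set $I_n=[\tau_-,\tau_+]$.

Fix $F\in\mathcal P_n$. Let $i=0$ if $F\in\mathcal S(B)$. Otherwise let $i$ be such that $F\in\tilde{\mathcal S}(\beta_i,\beta_{i-2},\rho)$, where $\rho=\rho_n(\beta_i)$. By Lemma 5.2, the bounds
$$N(T_l(y_{l-i}))\le\Lambda\epsilon_l(y_{l-i})\ \ (l\ge i),\qquad N(T_i(y_k))\le\Lambda\epsilon_i(y_k)\ \ (0\le k\le M_n)\tag{13}$$
all hold outside an event of probability $4\sum_{k\ge0}(e+k)^{-c\Lambda^2}$. This is at most $\alpha/2$ for large $\Lambda$.

For Theorem 3.4, we remove a further event of probability $o(1)$. Then $N(2RT_i(z))\le z^{-1/4}\epsilon_i(z)$, and the conclusion of Lemma 5.6 holds for every $l$. We work on the remaining event, which has probability at least $1-\alpha$.

The true $\theta$ is accepted at $i$. Indeed, (11) follows from (13). For (12), note that $x^\tau\bar F(x)-C=O(\epsilon_l(z)e^{-cz})$ on the relevant range when $l\ge i+z$, and apply Lemma 5.6. Thus $\hat\jmath\le i$.

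If $F\in\mathcal S(\beta)$ with $\beta\in[b,B]$, then $\beta\le\beta_i+2\Delta\le\beta_{\hat\jmath}+2\Delta$. Hence $|I_n|\le KMr_n(\beta)$, as required.

We show below that $i-\hat\jmath\le k_0$ for a constant $k_0$. Lemma 5.3(a) then gives $|\hat\tau-\tau|\le Kr_n(\beta_i)\le Mr_n(\beta_{\hat\jmath})$ for large $M$, which proves coverage.

**Step 2. Locating the separation.** Suppose that $\tilde\theta$ is accepted at $j$, where $k=i-j\ge3$. Put $\epsilon=\epsilon_i(y_k)$ and $T=T_i(y_k)$. By Lemma 5.1, choose $x^*$ with $D_{\theta,\beta_{i-2}}(F,x^*)\ge(1-1/n)\rho$, and let $u=(x^*)^\tau$. Then
$$|u\bar F(x^*)-C|\ge C'u^{-\beta_{i-2}}+(1-1/n)\rho,\qquad\rho\le2C'(u^{-\beta_i}-u^{-\beta_{i-2}}).\tag{14}$$

The exception in Lemma 5.3(c), with $\beta'=\beta_j$, cannot occur at $x^*$. If it did, then $u\le K$ and the excess would be at the lower envelope. By (11) with $l=j$ and by (13), we would have $F(x^*)\le2\Lambda r_n(\beta_i)$. This would give $\rho\le KF(x^*)\le Kr_n(\beta_i)$, which is false in both theorems.

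So Lemma 5.3(c) and (14) give
$$u^{-\beta_{i-2}}-u^{-\beta_j}\le K\epsilon\,(1+\log_+(T/u)).\tag{15}$$
By (14), $\log u\le K\log n$, so $\Delta\log u\le K$. The left side of (15) is therefore at least $cu^{-\beta_i}\Delta\log u$, and
$$(T/u)^{\beta_i}\log u\le K\log n\,(1+\log_+(T/u)).$$
Fix $u_*>1$. This inequality fails for $u_*\le u\le\sqrt T$. For $u>\sqrt T$ it gives $T/u\le K$. Combining this with (14), we obtain
$$u\ge u_*\quad\Longrightarrow\quad u\ge T/K\ \text{ and }\ \rho\le K\epsilon.\tag{16}$$
The constants in (16) do not depend on $R$.

**Step 3. Conclusion for Theorem 3.3.** Here $\rho\ge c\,r_n(\beta_i)\log n$, while $\epsilon\le\sqrt{y_k}\,r_n(\beta_i)=o(\rho)$. By (16), $u<2$. Then (14) and (15) give
$$\rho\le4C'\Delta\log u,\qquad(k-2)\Delta\log u\le K\epsilon\log n.$$
Hence $k-2\le K\sqrt{\log(e+k)}$, and $k$ is bounded.

**Step 4. Conclusion for Theorem 3.4.** We first show that (N) forces $u\ge u_*$ for a constant $u_*>1$. Let $x$ be close to $1$. The upper envelopes exceed $1$ there, because $C+C'>1$. For the lower envelopes there are two cases.

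- If $C>1+C'$, then $L_{\theta,b}(x)=1$, so $\bar F(x)=1$.
- If $C<(1+b)C'$, then $t\mapsto C/t-C't^{-1-b}$ is increasing at $t=1$. By monotonicity of $\bar F$, we get $\bar F(x)\ge\min\{1,C-C'+\eta\}\ge L_{\theta,B}(x)$ for some $\eta>0$.

So there is no excess near $x=1$. By compactness this is uniform in $\theta$.

Now (16) applies, and $\rho=\lambda(\beta_i)\epsilon_i(z)$ forces $y_k\ge cz$. In particular $k\ge z$, so (12) holds with $l=i$. We also have $\epsilon\asymp\epsilon_i(z)$ and $T\asymp T_i(z)$. By (14) and (16), $u\asymp T_i(z)$.

For $v=x^{\tilde\tau}/T_i(z)\in[1/R,R]$, put $f_n(v)=(x^\tau\bar F(x)-C)/\epsilon_i(z)$. Let $v^*$ correspond to $x^*$. By Lemma 5.3(a), $\tilde\tau-\tau=O(\epsilon_i(z))$. Therefore $x^\tau\sim x^{\tilde\tau}$, $v^*\in[1/K,K]$, and
$$|f_n(v)|\le C'v^{-\beta_i}+o(1),\qquad|f_n(v^*)|\ge\vartheta(\beta_i)C'(v^*)^{-\beta_i}+\lambda(\beta_i)-o(1).$$
The second bound uses (14) and $u^{-2\Delta}=\vartheta(\beta_i)+o(1)$.

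Expanding $x^{\tilde\tau-\tau}$, and using $N(2RT_i(z))=o(\epsilon_i(z))$, gives
$$x^{\tilde\tau}\bar F_n(x)/\epsilon_i(z)=a_n+\delta\log v+f_n(v)+o(1),$$
where $a_n$ does not depend on $v$ and $|\delta|\le K$. Take $h$ from (12), and set $f=h-a_n-\delta\log v$. With $\beta=\beta_i$, this function satisfies
$$
\begin{gathered}
|f|\le C'v^{-\beta}+2/R\ \text{ on }[1/R,R],\qquad\int_{1/R}^R(f'+\delta/v)^2\le2C_++1/R,\\
|f(v^*)|\ge\vartheta(\beta)C'(v^*)^{-\beta}+\lambda(\beta)-2/R.
\end{gathered}\tag{17}
$$
Here $\beta\in[b,B]$, $|\delta|\le K$ and $v^*\in[1/K,K]$, with $K$ independent of $R$.

For large $R$, (17) has no solution in these ranges. Otherwise, let $R\to\infty$ along a subsequence. The Arzelà–Ascoli theorem and weak lower semicontinuity give a limit that satisfies (3) and has value at least $\lambda(\beta)>\lambda^*(\beta)$, a contradiction. Fix such an $R$. Then $k\ge3$ is impossible, and $k_0=2$ works. ∎

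### 5.6. Proof of the lower bound in Theorem 3.3

Suppose that $I_n$ satisfies Definition 2.2 with constant $M$. We work along a subsequence on which $\lambda_n/\log n\to0$.

By (P), choose an interior $\theta_0$ and a sign $s$ as follows. Either $C_0+C'<1$ and $s=1$, or $(1+b)C'<C_0<1+C'$ and $s=-1$. Let $r=r_n(b)$ and $T=n^{1/(2b+1)}$. Fix a small $\upsilon>0$ and integers $m$ and $k\ge3$. Put
$$\beta'=b+k\Delta,\qquad A=C_0\upsilon r\log T,\qquad A'=(1+1/k)A.$$

**Step 1. The null distribution.** With $u=x^{\tau_0}$, let $\omega(u)=\min\{C'u^{-\beta'},\,C'u^{-b}-A'\}$ and
$$\bar F_0(x)=\begin{cases}(C_0+s\,\omega(u))/u,&1\le u<2,\\ \min\{(C_0+s\,\omega(2))/2,\ C_0/u\},&u\ge2.\end{cases}$$
By the choice of $C_0$, this function is nonincreasing and less than $1$. It equals $C_0/u$ beyond a fixed $u_1\ge2$. Since $A'=o(1/\log n)$, we have $\omega(u)=C'u^{-\beta'}$ on $[3/2,u_1]$. Also,
$$0\le s(u\bar F_0(x)-C_0)\le\omega(u)\qquad(1\le u\le u_1).\tag{18}$$
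Thus $F_0\in\mathcal S(\theta_0,\beta')$. At $u=3/2$ it leaves the $(\beta'+2\Delta)$-envelopes with excess at least $c/\log n$. So $F_0\in\mathcal P_n$.

**Step 2. The alternatives.** For $1\le l\le m$, let $\epsilon_l=\upsilon r(1+l/(2km))$. Define $F_l$ by (8), with profile $g=\log_+v$ and amplitude $s\epsilon_l$. Denote its parameter by $(\tau_l,C_l)$, and put
$$A_l=C_0\epsilon_l\log T\in[A,(1+1/(2k))A].$$
By Lemma 5.5(a), for $u\le u_1$,
$$s(x^{\tau_l}\bar F_l(x)-C_l)=s(u\bar F_0(x)-C_0)+A_l+O(r).$$
By (18), this lies between $0$ and $C'u^{-b}-A/(2k)+O(r)$. Condition (9) holds with $\beta=b$ if $\upsilon$ is small. Since $r=o(A)$, it follows that $F_l\in\mathcal S(b)$.

Let $u^*$ be the first point where the two terms defining $\omega$ are equal. Then $u^*\to1$ and $C'k\Delta\log u^*\sim A'$. At this point, the excess of $\bar F_l$ over its $(b+2\Delta)$-envelopes is
$$C'\big((u^*)^{-b}-(u^*)^{-b-2\Delta}\big)-A'+A_l+O(r)\ \ge\ (2/k+o(1))A'-A/k\ \ge\ A/k.$$
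This exceeds $\rho_n(b)=o(r\log n)$. So $F_l\in\mathcal P_n$.

**Step 3. Conclusion.** By Lemma 5.5(c) and Pinsker's inequality, the laws of the sample under $F_l$ and $F_0$ are within $K\upsilon$ in total variation. Here $K$ does not depend on $k$ or $m$. Choose $\upsilon$ and $m$ so that $1-\alpha-1/m-K\upsilon>\alpha$.

Under $F_0$, with probability at least $1-\alpha$, we have $|I_n|\le Mr_n(\beta')\le Me^{-ck}r$. The coefficients $\tau_l$ are at least $\tau_0\upsilon r/(2km)$ apart. So, for large $k$, such an interval contains at most one of them. Therefore
$$\frac1m\sum_l\mathbb P_{F_l}(\tau_l\notin I_n)\ge1-\alpha-\frac1m-K\upsilon>\alpha.$$
This contradicts coverage. ∎

### 5.7. Proof of the lower bound in Theorem 3.4

We use the notation $z$, $\epsilon_i(z)$ and $T_i(z)$ of Section 5.5.

**Step 1. A profile.** We claim that there are a profile $g=\delta\log v+f$ with $\delta\ne0$, numbers $v^*,\eta>0$, and a nondegenerate compact interval $\mathcal J\subset[b,B)$ such that, for all $\beta\in\mathcal J$,
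$$
\begin{gathered}
|f|\le(1-\eta)C'v^{-\beta},\qquad\|g'\|^2\le2(1-2\eta)C_+,\\
|f(v^*)|\ge\vartheta(\beta)C'(v^*)^{-\beta}+\lambda(\beta)+\eta.
\end{gathered}\tag{19}
$$
At the given $\beta$, start from a solution of (3) whose value exceeds $\lambda(\beta)$. The set defined by (3) is convex. It contains zero and a small multiple of $(f,\delta)=(g_*-\log v,1)$. So we may assume that $\delta\ne0$ and that both constraints hold with a factor less than $1$.

Since $g'\in L^2$, $g$ is bounded near zero. For large $R$, make three changes:

1. Replace $g$ by $g(1/R)$ on $(0,1/R]$.
2. Multiply $f$ by $\min\{1,(2-2v/R)_+\}$.
3. Interpolate $g$ linearly on a fine grid of $[1/R,R]$.

The first and third changes do not increase $\|g'\|$, and the second changes it by $o(1)$ as $R\to\infty$. The strict inequalities survive, and $g$ is now a profile. As $f$ vanishes beyond $R$ and grows only logarithmically at zero, they persist for nearby $\beta$. This proves the claim.

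**Step 2. The alternatives.** Take an interior $\theta_0$ with $(1-\eta)C_0\ge(1-2\eta)C_+$. Let $\bar F_0=\min(1,C_0/u)$, so that $F_0\in\mathcal S(B)$.

Consider the indices $i$ that are multiples of $\lceil z^2\rceil$ and satisfy $\beta_i\in\mathcal J$. Their number $m$ satisfies $\log m\sim z$. Define $F_i$ by (8), with scale $T_i(z)$ and amplitude $\epsilon_i(z)/C_0$.

By (19) and Lemma 5.5(a) and (b), $F_i\in\mathcal S(\beta_i)$. At $v=v^*$, its excess over the $\beta_{i-2}$-envelopes is at least $\lambda(\beta_i)\epsilon_i(z)$. Hence $F_i\in\mathcal P_n$. Since $\delta\ne0$, the tail coefficients $\tau_i$ are more than $Mr_n(B)$ apart, for any fixed $M$.

**Step 3. The mixture.** Here $Q=z\|g'\|^2/C_0\le2(1-\eta)z$. Let $G_i=\{\mathcal L_i\le m^{1-\eta/2}\}$. Lemma 5.5(c) and Chebyshev's inequality give $\mathbb P_{F_i}(G_i)\to1$, uniformly in $i$.

Let $i<i'$ be two of the indices. Then $T_i(z)<T_{i'}(z)$ and $\epsilon_i(z)/\epsilon_{i'}(z)\le e^{-cz^2}$. Put $v=u/T_{i'}(z)$. The function $\varphi_{i'}-1$ vanishes for $v<1/R$. For $v\ge1/R$, the formula for $\varphi$ gives
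$$|\varphi_{i'}-1|\le K\epsilon_{i'}(z)(1+v)^{1/4},\qquad|\varphi_i-1|\le K\epsilon_i(z)(1+v)^{1/4}\log n.$$
It follows that
$$n\,\mathbb E_0|(\varphi_i-1)(\varphi_{i'}-1)|\le Kz\,e^{-cz^2}\log n\to0,$$
and so $\mathbb E_0\mathcal L_i\mathcal L_{i'}=1+o(1)$.

Put $Y=m^{-1}\sum_i\mathcal L_i\mathbf 1_{G_i}$. Then $\mathbb E_0Y\to1$ and $\mathbb E_0Y^2\le m^{-\eta/2}+1+o(1)$. Thus $\mathbb E_0(Y-1)^2\to0$.

**Step 4. Conclusion.** Suppose that $I_n$ satisfies Definition 2.2. The event $G=\{|I_n|\le Mr_n(B)\}$ has probability at least $1-\alpha$ under $F_0$. On $G$, the interval contains at most one $\tau_i$. Therefore
$$\alpha\ge\frac1m\sum_i\mathbb P_{F_i}(\tau_i\notin I_n)\ge\mathbb E_0[Y\mathbf 1_G]-m^{-\eta/2}\ge1-\alpha-o(1).$$
This is impossible for $\alpha<1/2$. ∎
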